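\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{BLACK HOLE STATISTICAL PHYSICS:\\ FINE STRUCTURE OF THE ENTROPY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cardy formula, and with it the BTZ entropy, in energy windows of fixed width. In every compact unitary
conformal field theory the formula is asymptotically exact, prefactor included, in windows of unit width. For modular
invariant spectra with the twist gap of pure gravity we determine all possible local forms of the density of states and
of primaries. This gives the optimal bounds for windows of every width at every $c>1$.
\end{abstract}

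\section{Introduction}

An entropy is the logarithm of a number of states, and this number is defined only after a window for the count has been
chosen. The leading term $S_{BH}=A/4G$ is insensitive to the choice. Soloviev's review~\cite{Sol} collects the
statistical derivations of this term and singles out conformal invariance as the most promising route. The derivations
of Strominger~\cite{Str} and Carlip~\cite{Car} both end with Cardy's formula~\cite{Cardy},
$\ln D\simeq2\pi\sqrt{ch/6}$. Carlip later found its prefactor by a saddle point calculation~\cite{CarLog}. The true
density of states, however, is a sum of delta functions. How closely must it follow the smooth formula?

Mukhametzhanov and Zhiboedov~\cite{MZ} proved the formula, prefactor included, for windows of growing width. In a window
of fixed width they determined the count up to a bounded factor, which was narrowed in~\cite{GP}. Pal and Sun~\cite{PS}
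obtained bounds of the same kind for windows in the $(h,\bar h)$ plane. The different regime of large spin at bounded
twist is treated in~\cite{PQR}.

The best bounds known for a fixed energy window are those of Mukhametzhanov and Pal~\cite{MP}. The number of states, or
of primaries, in a window of width $\Lambda$, divided by the corresponding Cardy density, lies asymptotically between
\begin{equation}\label{cpm}
c_-(\Lambda)=\sup_{\phi\le1_{(0,\Lambda)}}\int\phi\,dx\qquad\text{and}\qquad
c_+(\Lambda)=\inf_{\phi\ge1_{[0,\Lambda]}}\int\phi\,dx .
\end{equation}
Here $\phi$ runs over integrable functions of exponential type at most $2\pi$. These Beurling--Selberg constants are
known explicitly~\cite{Lit}; for instance $c_\pm=\Lambda\pm1$ at integer $\Lambda$, and $c_+(1/2)\approx1.22$. In
\cite{MP} the bounds are shown to be saturated for integer $\Lambda$ and $c\in4\Z$. Whether they can be saturated for
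other widths or central charges is left open there.

We answer this question, and the answer differs for states and for primaries. For states the bounds can be improved in
every theory, and at integer width they collapse to an asymptotic equality. For primaries they are attained at every
width and every $c>1$. Both facts belong to a description of the whole local density, which we now give.

\section{Conformal field theory}

\subsection{BTZ black holes and their spectra}\label{s:def}

Gravity on $AdS_3$ of radius $\ell$ carries two Virasoro algebras with $c=3\ell/2G$~\cite{BH}. By a \emph{spectrum} we
mean a direct sum of unitary highest weight modules of two Virasoro algebras with the same $c>0$. We require a unique
vacuum, integer spins $J=h-\bar h$, and a convergent, modular invariant partition function:
\[
Z(w,\bar w)=\operatorname{Tr}e^{-w(L_0-c/24)-\bar w(\bar L_0-c/24)}=Z(4\pi^2/w,4\pi^2/\bar w),\qquad\re w,\ \re\bar w>0 .
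\]
The variables $w,\bar w$ are independent. Every compact unitary CFT has a spectrum in this sense. The spectrum is kept
fixed in all limits, and $C,\kappa$ denote positive constants that may change from line to line.

With $\Delta=h+\bar h$, the Cardy densities for one chirality, for all states and (if $c>1$) for primaries are
\[
\rho(h)=\Big(\frac c{96h^3}\Big)^{\frac14}e^{2\pi\sqrt{ch/6}},\qquad
\rho_0(\Delta)=\Big(\frac c{48\Delta^3}\Big)^{\frac14}e^{2\pi\sqrt{c\Delta/3}},
\]
\[
\rho_p(\Delta)=\Big(\frac3{(c-1)\Delta}\Big)^{\frac14}e^{2\pi\sqrt{(c-1)\Delta/3}} .
\]
Let $D(X)$ be the number of states with $\Delta\in(X-1,X]$. Let $D(h,\bar h)$ be the number with weights in
$(h-1,h]\times(\bar h-1,\bar h]$. A \emph{state profile} is a limit of the measures
\[
\rho_0(X)^{-1}\sum_{\text{states}}\delta_{\Delta_i-X}
\]
along some sequence $X\to\infty$. Limits of measures are vague, that is, tested on continuous functions of compact
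support. A \emph{primary profile} is defined in the same way with primaries and $\rho_p$.

Let $\mathcal B$ be the space of real Schwartz functions whose Fourier transforms are supported inside
$(-2\pi,2\pi)$. Two classes of positive measures on $\R$ will appear.
\begin{itemize}
\item $\mathcal M$ consists of the measures with $\int\phi\,d\mu=\int\phi\,dx$ for all $\phi\in\mathcal B$.
\item $\mathcal N$ consists of the measures of period one with $\mu([0,1))=1$ and $\int_{[0,1)}e^{2\pi ix}d\mu=0$.
\end{itemize}
The estimates of \cite[Sec.~6]{MZ} and \cite[Sec.~7]{MP} show that, for $c>1$ and in the absence of extra currents,
every primary profile belongs to $\mathcal M$.

\begin{theorem}\label{t1}
For every spectrum, as $X\to\infty$ and as $h,\bar h\to\infty$ in any ratio,
\[
D(X)=\rho_0(X)\big[1+O(X^{-1/2})\big],\qquad
D(h,\bar h)=\rho(h)\rho(\bar h)\big[1+O(h^{-1/2}+\bar h^{-1/2})\big].
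\]
Every state profile has period one and unit mass per period.
\end{theorem}

\begin{theorem}\label{t2}
Let $c>1$, and let all non-vacuum primaries satisfy $h,\bar h\ge h_0$ for some $h_0>(c-1)/32$. Then every state profile
belongs to $\mathcal N$.
\end{theorem}

\begin{theorem}\label{t3}
For every $c>1$ there is a spectrum with $h,\bar h\ge(c-1)/24$ for all non-vacuum primaries, whose set of primary
profiles is exactly $\mathcal M$ and whose set of state profiles is exactly $\mathcal N$.
\end{theorem}

For a BTZ black hole with horizon radii $r_\pm$ put
$S_{L}=2\pi\sqrt{c(h-c/24)/6}=\pi(r_++r_-)/4G$, and likewise $S_R=\pi(r_+-r_-)/4G$. Theorem~\ref{t1} becomes
\begin{equation}\label{ent}
\ln D(h,\bar h)=\frac{2\pi r_+}{4G}-\frac32\ln(S_LS_R)+\ln\frac{\pi^3c^2}{18}+O\Big(\frac1{S_L}+\frac1{S_R}\Big).
\end{equation}
So the saddle point value of~\cite{CarLog} is an actual count of states in every theory. The order of the error is
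optimal. In the product of the Monster theory with its conjugate, $D$ is constant on unit squares, while $\rho(h)$
changes across them by a relative amount of order $h^{-1/2}$.

\subsection{Descendants smooth the density of states}\label{s:t1}

We prove Theorem~\ref{t1}. Smoothing with a bandlimited kernel is the method of~\cite{MZ}. It is noted in~\cite{MZ,MP}
that descendants bound the level spacing. We use them to remove the smoothing altogether.

Fix an even Schwartz function $K\ge0$ with $\int K=1$, positive on $[-1,1]$, such that
$\hat K(t)=\int K(x)e^{-itx}dx$ is supported in $[-\pi,\pi]$. Put $\alpha=\pi^2c/6$, $\beta=\sqrt{\alpha/h}$,
$\bar\beta=\sqrt{\alpha/\bar h}$, $\epsilon=\beta+\bar\beta$, and
\[
V(x,\bar x)=\frac{D(h+x,\bar h+\bar x)}{\rho(h)\rho(\bar h)},\qquad U=e^{-\beta x-\bar\beta\bar x}\,V,\qquad
\tilde U=U*(K\otimes K).
\]

\emph{Step 1: the smoothed count.} We claim that, uniformly in $x,\bar x$,
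\begin{equation}\label{smooth}
\tilde U=O(1),\qquad\tilde U(x,\bar x)=1+O\big(\epsilon(1+|x|+|\bar x|)\big).
\end{equation}
With $w=\beta+it$ and $\bar w=\bar\beta+i\bar t$, Fourier inversion gives
\[
\tilde U=\iint\frac{dt\,d\bar t}{4\pi^2}\,k\bar k\,\frac{e^{wh+\bar w\bar h}Z(w,\bar w)}{\rho(h)\rho(\bar h)},\qquad
k=\hat K(t)\,e^{itx-wc/24}\,\frac{1-e^{-w}}w ,
\]
where $\bar k$ is the same expression in the barred variables.

For $u>0$ write $u^*=\max(u,4\pi^2/u)$. As in~\cite{HKS}, positivity and modular invariance give
\[
Z(u,\bar u)\le Ce^{c(u^*+\bar u^*)/24}.
\]
Indeed, $e^{-c(u+\bar u)/24}Z$ decreases in each variable, which settles $u,\bar u\ge2\pi$. Modular invariance settles
$u,\bar u\le2\pi$. For $u\le2\pi\le\bar u$ we lower $\bar u$ to $2\pi$ and use $Z(u,2\pi)=Z(u^*,2\pi)$.

Now take $u=\re(4\pi^2/w)$ and $\bar u=\re(4\pi^2/\bar w)$, so that $|Z(w,\bar w)|\le Z(u,\bar u)$. For small $\beta$,
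\begin{equation}\label{ustar}
u^*\le\frac{4\pi^2}\beta-\frac{2\pi^2t^2}{\beta^3}\quad(|t|\le\beta),\qquad
u^*\le\frac{2\pi^2}\beta\quad(\beta\le|t|\le\pi).
\end{equation}
The integrand is thus bounded by a product of two factors, each with integral $O(1)$. The ranges $|t|>\beta$ and
$|\bar t|>\bar\beta$ contribute $O(e^{-\kappa/\epsilon})$. In the remaining rectangle $u,\bar u\ge2\pi^2/\epsilon$, so
the dual vacuum dominates:
\[
Z=e^{\alpha/w+\alpha/\bar w}\big[1+O(e^{-\kappa/\epsilon})\big],\qquad k=1+O\big(\beta(1+|x|)\big).
\]
Laplace's method gives $\frac1{2\pi}\int_{-\beta}^\beta e^{wh+\alpha/w}dt=\rho(h)[1+O(\beta)]$, and (\ref{smooth})
follows.

\emph{Step 2: boundedness.} The value $D(y,\bar y)$ is at most the integral of $D$ over $(y,\bar y)+[-1,1]^2$. Hence
$U\le C\tilde U=O(1)$ everywhere.

\emph{Step 3: monotonicity.} On a state of weight $h'$ we have $\|L_{-1}\psi\|^2\ge2h'\|\psi\|^2$, so $L_{-1}$ is
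injective when $h'>0$. The same holds for $\bar L_{-1}$. Therefore $D(y,\bar y)$ is non-decreasing in each variable for
$y,\bar y\ge1$.

Let $1\le n\le1/\epsilon$ and $\Omega_n=V(n,n)-V(-n,-n)$. Consider
\[
e^{-\beta v-\bar\beta\bar v}\big[V(v+n+1,\bar v+n+1)-V(v-n-1,\bar v-n-1)\big].
\]
This function is bounded by Step 2. It is at least $\kappa\Omega_n$ on $[-1,1]^2$, and it is non-negative for
$|v|,|\bar v|\le\kappa\epsilon^{-2}$. By (\ref{smooth}) its integral against $K\otimes K$ is
\[
e^{(n+1)\epsilon}\tilde U(n+1,n+1)-e^{-(n+1)\epsilon}\tilde U(-n-1,-n-1)=O(n\epsilon).
\]
Since $K$ decreases rapidly, $\Omega_n=O(n\epsilon)$.

Monotonicity and Step 2 now give $|U(x,\bar x)-U(0,0)|\le C\epsilon(1+|x|+|\bar x|)$ for all $x,\bar x$. Averaging with
$K\otimes K$ yields $U(0,0)=\tilde U(0,0)+O(\epsilon)=1+O(\epsilon)$, which is the formula for $D(h,\bar h)$.

The same three steps in one variable give $D(X)$. There one uses $Z(w,w)$, $\beta=\sqrt{2\alpha/X}$, and the operator
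$L_{-1}+\bar L_{-1}$, which is injective on states with $\Delta>0$. This injectivity also shows that a profile $\mu$
satisfies $\mu(I+1)\ge\mu(I)$ for every Borel set $I$. Both sides equal one on unit intervals whose ends are not atoms,
so $\mu$ is periodic. \qed

\subsection{A twist gap removes the first harmonic}\label{s:t2}

From now on $c>1$, and we write
\[
\xi=\frac{c-1}{24},\qquad a=4\pi\sqrt\xi,\qquad P^2=h-\xi,\qquad\bar P^2=\bar h-\xi .
\]
Under the hypothesis of Theorem~\ref{t2}, each momentum $P,\bar P$ of a non-vacuum primary is either non-negative or
imaginary of modulus at most $b/4\pi$, with $b<a/2$. For even functions $f,g$ set
\[
\langle f\otimes g\rangle={\sum}'f(P)g(\bar P)+\big[f(i\sqrt\xi)-f(\sqrt{1-\xi})\big]\big[g(i\sqrt\xi)-g(\sqrt{1-\xi})\big],
\]
where $\sum'$ runs over non-vacuum primaries. With $\eta(w)=e^{-w/24}\prod_{n\ge1}(1-e^{-nw})$ we have
\[
z(w,\bar w):=\eta(w)\eta(\bar w)Z(w,\bar w)=\langle e^{-wP^2}\otimes e^{-\bar wP^2}\rangle .
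\]
For Gaussians, modular invariance says that
\begin{equation}\label{dual}
\langle f\otimes g\rangle=\langle\hat f\otimes\hat g\rangle,\qquad\hat f(P)=\sqrt2\int_\R f(p)e^{4\pi ipP}dp .
\end{equation}
Differentiation in $w,\bar w$ and Taylor expansion in $v$ extend this to linear combinations of
$e^{-\gamma P^2}\cosh vP$ with $\re\gamma>0$ and $v\in\mathbb C$.

\emph{Counting estimates.} For $p\ge0$ let
\[
G_p=e^{-2\pi(P-p)^2}+e^{-2\pi(P+p)^2},\qquad\hat G_p=2e^{-2\pi P^2}\cos4\pi pP,\qquad H_p=G_p+2G_0 .
\]
On both the real and the imaginary axis,
\[
H_p\ge\max(|G_p|,G_0),\qquad|\hat G_p|\le\hat H_p\le3e^{4\pi p|\im P|}G_0 .
\]
At the vacuum momenta $H_p=O(1)$ and $\hat H_p=O(e^{ap})$. Applying (\ref{dual}) to $H_p\otimes H_q$ gives
$\sum'H_pH_q\le Ce^{a(p+q)}$. Applying it next to $H_p\otimes\hat H_q$ gives
\begin{equation}\label{count}
{\sum}'H_p(P)\hat H_q(\bar P)\le C\Big(e^{ap}+e^{aq}+e^{bp}{\sum}'G_0(P)H_q(\bar P)\Big)\le C\big(e^{ap}+e^{bp+aq}\big).
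\end{equation}

\emph{The oscillating sum.} Put $F_p=e^{4\pi iP^2}G_p$ and $I(p,q)=\langle F_p\otimes G_q\rangle$. A Gaussian integral
gives
\[
\hat F_p(P)=(1-2i)^{-1/2}\sum_\pm\exp\Big\{2\pi\Big[\frac{1+2i}5(p\pm iP)^2-p^2\Big]\Big\}.
\]
So $|\hat F_p|\le2e^{-2\pi(P-2p)^2/5}$ for $P\ge0$, and $\hat F_p=O(1)$ on $i[0,\sqrt\xi]$. On both sets,
\[
|\hat F_p|\le C\int_0^\infty e^{-(p'-2p)^2/2}H_{p'}\,dp' .
\]
By (\ref{dual}) and (\ref{count}), $|I(p,q)|\le C(e^{2ap}+e^{2bp+aq})$.

Spins are integers, so the phase $e^{4\pi iP^2}$ may be moved to the other chirality. The same bound therefore holds
with $p$ and $q$ exchanged, and
\begin{equation}\label{Ipq}
|I(p,q)|\le Ce^{a(p+q)}\big(e^{-a|p-q|}+e^{-(a-2b)\min(p,q)}\big).
\end{equation}

Let $w=\beta+it$ with $|t|\le\beta$, and define $\gamma$ by $1/\gamma=1/w-1/2\pi$. Then
$\int_0^\infty e^{-\gamma p^2}G_p\,dp=\sqrt{\pi/(\gamma+2\pi)}\,e^{-wP^2}$. Using integer spins again,
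\[
z(w-2\pi i,w-2\pi i)=\frac{\gamma+2\pi}\pi\int_0^\infty\!\!\int_0^\infty e^{-\gamma(p^2+q^2)}I(p,q)\,dp\,dq .
\]
Here $1/\re\gamma=1/\beta+O(1)$. By (\ref{Ipq}) the right side is $O(\beta^{-1/2}e^{a^2/2\beta})$, which is smaller than
$z(\beta,\beta)\sim2\pi\beta^{-1}e^{a^2/2\beta}$ by a factor $\beta^{1/2}$. For all other $t$ we use the trivial bound
$O(\beta^{-1}e^{a^2/2\beta})$.

\emph{Return to all states.} For $\beta=\sqrt{2\alpha/X}$,
\[
\sum_{\text{states}}K(X-\Delta_i)e^{(\beta-2\pi i)(X-\Delta_i)}
=\int\frac{dt}{2\pi}\,\hat K(t)\,e^{(w-2\pi i)(X-c/12)}Z(w-2\pi i,w-2\pi i).
\]
The transformation law of $\eta$ gives $|\eta(w-2\pi i)|^{-2}=|\eta(w)|^{-2}\le C|w|e^{u^*/12}$, with $u$ as in
(\ref{ustar}). The right side is therefore
\[
O\big(\beta^2e^{\beta X+2\alpha/\beta}\big)=O\big(X^{-1/4}\rho_0(X)\big).
\]
Divide by $\rho_0(X)$ and pass to a profile $\mu$; Step 2 controls the tails. We get $\int K(x)e^{2\pi ix}d\mu=0$. Since
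$\mu$ is periodic and $\sum_nK(x+n)=1$, this says that $\mu\in\mathcal N$. Theorem~\ref{t2} is proved. \qed

\section{Spectra with prescribed fine structure}

We turn to Theorem~\ref{t3}. The starting point is the Poincar\'e series of Maloney, Witten and Keller~\cite{MW,KM}. Its
density is continuous, and it is negative near extremality~\cite{BOSW}. Discrete integral spectra without light
primaries were constructed at large $c$ by Chang, Liu and Ma~\cite{CLM}. Hellerman and Xu~\cite{HX} constructed discrete
integral spectra at every $c>1$, and Section~\ref{s:int} uses their fixed point method. The main new ingredient here is
Lemma~\ref{l2}, which inserts a prescribed oscillation of relative order one.

\subsection{Poincar\'e series}

Put $E=P^2+\bar P^2=\Delta-2\xi$. On the cone $E\ge|J|$, $J\in\Z$, we take $P,\bar P\ge0$ and write $s=P+\bar P$, so that
$E\le s^2\le2E$. Densities refer to the measure $\omega=dE/(P\bar P)$ in each spin.

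Call a signed measure $\sigma$ in $(E,J)$ \emph{modular} if
\[
f_\sigma(x+iy)=\sqrt y\int e^{2\pi iJx-2\pi yE}d\sigma
\]
converges absolutely and is $SL(2,\Z)$ invariant. The vacuum bracket of Section~\ref{s:t2} consists of four signed
atoms. We need a modular measure made of these atoms and of atoms of positive integer mass in the cone.

A \emph{seed} is a finite, compactly supported signed measure with zero total mass in every spin. The following kernel
is that of~\cite{KM}; the zero mass condition makes regularization unnecessary.

\begin{lemma}\label{l1}
If $\sigma$ is a seed, then $\sigma+k_\sigma\omega$ is modular, where
\begin{equation}\label{ker}
k_\sigma(E',J')=\sum_{m\ge1}\int\frac{S(J,J';m)}m\,f_m\,d\sigma(E,J),\qquad
f_m=\cos\frac{4\pi PP'}m\cos\frac{4\pi\bar P\bar P'}m-1 .
\end{equation}
Here $S$ is the Kloosterman sum. It is real and $|S|\le m$.
\end{lemma}

\begin{proof}
Zero mass gives $f_\sigma=O(y^{3/2})$ as $y\to0$, so its Poincar\'e series converges absolutely. A matrix with lower row
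$(m,d)$, $m\ge1$, sends $\tau$ to $d'/m-1/(m^2(\tau+d/m))$, where $dd'\equiv1\pmod m$. Apply to each chirality the
identity
\[
\sqrt{2\pi/w}\,e^{-4\pi^2p^2/w}=2\sqrt2\int_0^\infty e^{-wP'^2}\cos(4\pi pP')\,dP',
\]
and use $dE'dJ'=8P'\bar P'dP'd\bar P'$. The image of $f_\sigma$ becomes
\[
\frac{\sqrt y}m\iint_{E'\ge|J'|}\frac{dE'dJ'}{P'\bar P'}\,e^{2\pi i(x+d/m)J'-2\pi yE'}\int e^{2\pi id'J/m}f_m\,d\sigma ,
\]
with $J'$ real. Zero mass allowed us to subtract $1$ in $f_m$. As $f_m=O(E')$ near the origin, the integral over $E'$ is
continuous in $J'$. Poisson summation over $d$ in a class modulo $m$ restricts $J'$ to integers, and the sum over
classes produces $S$.
\end{proof}

We shall use two elementary bounds. For complex $v,\bar v$,
\begin{equation}\label{cos}
|\cos v\cos\bar v-1|\le(|v|^2+|\bar v|^2)\,e^{|\im v|+|\im\bar v|}.
\end{equation}
The first two derivatives of $\cos\sqrt v$ are bounded by one for $v\ge0$. Hence, in the cone and at fixed $J$,
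\begin{equation}\label{der}
|\partial_E^jf_m|\le(8\pi^2E'/m^2)^j,\qquad j=1,2 .
\end{equation}

The four vacuum atoms become a seed when we add unit atoms at $(E,J)=(1,\pm1)$ and an atom of mass $-2$ at $(0,0)$. By
(\ref{cos}) the resulting density is $R_0+O(s^2e^{as/2})$. The main term is the $m=1$ term of the vacuum atoms:
\begin{equation}\label{R0}
R_0=r_0(P)r_0(\bar P),\qquad r_0(P)=\cosh aP-\cos\big(4\pi\sqrt{1-\xi}\,P\big)\asymp\min(1,P^2)\,e^{aP}.
\end{equation}

\subsection{Modulation of the density}

Call a real trigonometric polynomial $g=\sum c_te^{itx}$ \emph{admissible} if all its frequencies satisfy $|t|>2\pi$ and
$\inf(1+g)>0$. The frequencies are arbitrary real numbers.

For large $E_*$ put $L=E_*^{0.9}$, $n=\lceil E_*^{0.6}\rceil$ and $s_*=\sqrt{2E_*}$. Let $W$ be the indicator of
$[-2L,2L]$ convolved $n$ times with the uniform probability density on $[-L/2n,L/2n]$. Then $0\le W\le1$, $W=1$ on
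$[-L,L]$, and $|W^{(j)}|\le(2n/L)^j$ for $j\le n$. Put $\chi=W(E-E_*)W(J)$.

\begin{lemma}\label{l2}
For admissible $g$ there is a modular measure $R_g\omega$ such that, uniformly on the cone as $E_*\to\infty$,
\begin{equation}\label{mod}
|R_g-\chi\,g(E-E_*)R_0|\le o(1)\big[(1+s)^{-1/2}R_0+s^2e^{0.52as}\big].
\end{equation}
\end{lemma}

\begin{proof}
The kernel is real and linear, so it suffices to treat $e^{itx}$ with $t>2\pi$. Put $A=e^{as}/(4P\bar P)$. Near the
support of $\chi$, the measures $A\,dE$ and $R_0\omega$ agree up to an exponentially small relative error. Define
\[
\sigma_0=(it)^{-1}\partial_E\big[e^{it(E-E_*)}\chi A\big]\,dE .
\]
Let $T$ and $\bar T$ translate a measure by one unit in $h$ and in $\bar h$. We take the seed
\[
\sigma=\sigma_0\quad(t\ge4\pi),\qquad\sigma=\frac{(1-T)(1-\bar T)}{(1-e^{-it})^2}\,\sigma_0\quad(2\pi<t<4\pi).
\]
The derivatives of $\chi$ and of $\ln A$ are $O(E_*^{-0.3})$. In both cases $\sigma$ therefore has density
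$[\chi e^{it(E-E_*)}+O(E_*^{-0.3})]R_0$ on its support, where $s\sim s_*$. This error is allowed by (\ref{mod}). The
total variations of $\sigma_0$ and $\sigma$ are at most $e^{(1+o(1))as_*}$.

It remains to bound $k_\sigma$. Fix $2\pi<\lambda<\lambda_1<t$, with $\lambda=3.9\pi$ if $t\ge4\pi$. We divide the terms
of (\ref{ker}) into three groups.

(i) \emph{Terms with $s'\le m\lambda s_*/2\pi$.} Let $E$ be complex, within distance $n$ of the support. There
$\partial_EP$ and $\partial_E\bar P$ equal $(1+o(1))/2s_*$. So the imaginary parts of the two arguments in $f_m$ have
moduli adding up to at most $\lambda_1|\im E|$. By (\ref{cos}) and Cauchy's inequality,
\[
|A\,\partial_Ef_m|\le CB\,e^{\lambda_1|\im E|},\qquad B=(s'/m)^2e^{2as_*},
\]
within distance $n-1$. Cauchy's inequality on circles of radius $j/\lambda_1$ then gives, for real $E$,
\[
|\partial_E^j(A\,\partial_Ef_m)|\le CB\sqrt n\,\lambda_1^j\qquad(j\le n).
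\]
In a fixed spin, $\int f_m\,d\sigma_0=-(it)^{-1}\int e^{it(E-E_*)}\chi A\,\partial_Ef_m\,dE$. After $n$ further
integrations by parts, Leibniz's rule bounds this by
\[
CLB\sqrt n\,\Big(\frac{\lambda_1+2n/L}t\Big)^n .
\]
The same estimate holds for the translates of $\sigma_0$. Since $n\gg s_*$, the sum over the $O(L)$ spins and over $m$
is at most $s'^2e^{-\kappa n}$.

(ii) \emph{The remaining terms with $m\ge2$ or $t\ge4\pi$.} There are fewer than $s'$ of them, and they occur only for
$s'>1.95s_*$. Using $|f_m|\le2$ and the total variation of $\sigma$, their sum is
$O(s'e^{0.52as'})=o(1)\,s'^2e^{0.52as'}$.

(iii) \emph{The term $m=1$, when $t<4\pi$ and $s'>\lambda s_*/2\pi$.} Move $(1-T)(1-\bar T)$ onto the kernel, which then
factorizes:
\[
\big(\cos4\pi PP'-\cos4\pi\sqrt{P^2+1}\,P'\big)\big(\cos4\pi\bar P\bar P'-\cos4\pi\sqrt{\bar P^2+1}\,\bar P'\big).
\]
This is $O(\min(1,P'^2)\min(1,\bar P'^2))$. By (\ref{R0}) the term is at most
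$Ce^{(1+o(1))as_*-as'}R_0\le Ce^{-\kappa s'}R_0$, because $\lambda>2\pi$.

All three groups are allowed by (\ref{mod}).
\end{proof}

\begin{lemma}\label{l3}
Every $\mu\in\mathcal M$ is a limit of measures $(1+g)dx$ with $g$ admissible. If $\mu\in\mathcal N$, then $g$ can be
taken of period one.
\end{lemma}

\begin{proof}
A measure in $\mathcal M$ has bounded mass on unit intervals, as one sees by testing with translates of $K$. Push it
forward by $x\mapsto\theta x$, $\theta<1$, multiply it by $\theta$, and convolve it with a narrow rescaling of $K$. The
result has a bounded density $1+g_1\ge0$, and $\hat g_1$ has compact support in $|t|\ge2\pi/\theta$.

Let $\psi(x)=(\sin\pi x/\pi x)^2$, so that $\sum_j\psi(x+j)=1$, and put
\[
g_2(x)=\sum_{j\in\Z}g_1(x+jY)\,\psi(x/Y+j).
\]
Then $1+g_2\ge0$, and $g_2\to g_1$ locally uniformly as $Y\to\infty$. By Poisson summation $g_2$ is a trigonometric
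polynomial with frequencies $|t|\ge2\pi/\theta-2\pi/Y$, which exceeds $2\pi$ for large $Y$. Finally multiply $g_2$ by a
constant slightly below one. For $\mu\in\mathcal N$, take the Fej\'er means of $\mu$ as $1+g_2$.
\end{proof}

\subsection{Positivity}

Choose a countable family of admissible polynomials that suffices for both parts of Lemma~\ref{l3}. List it as
$g_1,g_2,\dots$, with each member repeated infinitely often. Apply Lemma~\ref{l2} to $g_k$ at an energy $E_k$. Let $E_k$
grow so fast that
\begin{itemize}
\item the cutoffs $\chi_k$ have disjoint supports;
\item the factor $o(1)$ in (\ref{mod}) is below $2^{-k-1}$;
\item the function $\Gamma=1+\sum_k\chi_k\,g_k(E-E_k)$ satisfies $(1+s)^{-1/2}\le\Gamma\le1+s$.
\end{itemize}
Adding these measures to the completed vacuum gives a modular measure with density $R_1$, where
\begin{equation}\label{R1}
|R_1-\Gamma R_0|\le\tfrac12(1+s)^{-1/2}R_0+Cs^2e^{0.52as}.
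\end{equation}
This can be negative only at small $s$ or very near extremality. We repair the two regions in turn.

\emph{Near extremality.} Let $Q=\min(P,\bar P)$ and $\epsilon_J=e^{-0.2a\sqrt{|J|}}$. In each spin $J\ne0$ take the seed
\[
e^{0.56a\sqrt{|J|}}\big(1_{[0,\epsilon_J]}-1_{[\epsilon_J,2\epsilon_J]}\big)(Q)\,dQ .
\]
Its support has length $8\epsilon_J^2$ in $E$. By (\ref{der}) its kernel term is $O(E'e^{-0.04a\sqrt{|J|}})$, and these
terms add up to $O(s'^2)$.

On the support $s=\sqrt{|J|}+O(1)$ and $\omega=4\,dQ/\max(P,\bar P)$. So the seed has density at least
$\kappa e^{0.56as}$ for $Q\le\epsilon_J$, and at least $-Cse^{0.56as}$ elsewhere. Outside the strips $Q\le\epsilon_J$,
(\ref{R0}) gives $R_0\ge\kappa e^{0.6as}$ for $s\ge1$. After adding all these completed seeds, the density is therefore
at least $e^{0.55as}$ for large $s$. On any bounded range of $s$ it is at least $-Cs^2$.

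\emph{At low energy.} The compact boson gives a modular measure with unit atoms at
\[
P=\tfrac12(j'e^v+je^{-v}),\qquad\bar P=\tfrac12(j'e^v-je^{-v}),\qquad(j,j')\in\Z^2 .
\]
Average it over $v\in\R$ with the probability measure $e^{-2|v|}dv$. The result is modular and positive, and it has mass
$O(1+E)$ below energy $E$. It is absolutely continuous except for a unit atom at the origin. The term $(j,j')=(J,1)$,
$e^{2v}\ge|J|$, has $s=e^v$ and $dv=\omega/4$. So the density is at least $\frac14\min(s^2,s^{-2})$.

We add $N\ge2$ copies of this measure, which also cancels the atom $-2$. Given $\epsilon_0>0$, for large $N$ the total
density $R$ satisfies
\begin{equation}\label{Rlow}
R\ge2E^2,\qquad\sum_J\int\frac{P\bar P}R\,dE\le\epsilon_0 .
\end{equation}
To see this, first choose $s_0$ so that $R\ge e^{0.55as}$ takes care of the region $s\ge s_0$. For $s\le s_0$ use
$R\ge(\kappa N-C)s^2$.

\subsection{Integer multiplicities}\label{s:int}

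It remains to replace $R\omega$ by unit atoms. The idea of placing them at barycentres and applying Schauder's theorem
is due to Hellerman and Xu~\cite{HX}. We give the version needed here.

Let $\mathcal C$ be the set of measurable functions $r$ on the cone with $|r|\le E^2$. With the weak-$*$ topology of
$r/E^2\in L^\infty$ it is convex, compact and metrizable. For $r\in\mathcal C$ we have $R+r\ge R/2$. Cut each spin,
starting from $E=|J|$, into consecutive intervals $I$ of unit $(R+r)\omega$-mass. Let $\sigma_I$ be the unit atom at the
barycentre of $I$ minus the restriction of $(R+r)\omega$ to $I$.

This seed annihilates linear functions of $E$. Taylor's formula with (\ref{der}), and the Cauchy--Schwarz inequality,
give
\[
|k_{\sigma_I}|\le C_0E'^2|I|^2,\qquad|I|^2\le\int_I\frac{P\bar P}{R+r}\,dE\le2\int_I\frac{P\bar P}R\,dE ,
\]
with an absolute constant $C_0$. Take $\epsilon_0=1/2C_0$ in (\ref{Rlow}). Then $\Phi(r)=\sum_Ik_{\sigma_I}$ maps
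$\mathcal C$ into itself.

The map $\Phi$ is continuous. The endpoints and the barycentre of each interval depend continuously on $r$. The number
of intervals starting below a given energy is uniformly bounded, and the remaining ones contribute a uniformly small
tail of the sum in (\ref{Rlow}). Hence $r_j\to r$ implies $\Phi(r_j)\to\Phi(r)$ pointwise, and so in $\mathcal C$.

By the Schauder--Tychonoff theorem there is a fixed point $r=\Phi(r)$. Add the modular measure
$\sum_I(\sigma_I+k_{\sigma_I}\omega)$ to the one constructed above. The continuous part becomes $R-(R+r)+r=0$. What is
left is the vacuum and a locally finite set of atoms of positive integer mass in the cone. This is a spectrum with
$h,\bar h\ge\xi$ for all non-vacuum primaries.

\subsection{The profiles}

We count primaries in a bounded energy interval near $E$. Discretization changes the count by at most two per spin. The
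function $r$ and the boson contribute polynomially in $E$. The near-extremal seeds and the last term of (\ref{R1}) are
exponentially small compared with $e^{a\sqrt{2E}}$. For the main term, $s=\sqrt{2E}\,(1-J^2/8E^2+\dots)$, so Laplace's
method gives
\[
\sum_J\frac{R_0}{P\bar P}\sim(8\xi E)^{-1/4}e^{a\sqrt{2E}}\sim\rho_p(E+2\xi).
\]
The spins $|J|\ge E^{0.8}$ are negligible in this sum.

Fix a member $g$ of our family and a bounded interval $I$, and let $k\to\infty$ through indices with $g_k=g$. Uniformly
for $|E-E_k|\le E_k^{0.8}$, the number of primaries with energy in $E+I$ is
\begin{equation}\label{loc}
\rho_p(E+2\xi)\Big[\int_I\big(1+g(E-E_k+x)\big)dx+o(1)\Big].
\end{equation}
Taking $E=E_k$ shows that $(1+g)dx$ is a primary profile.

Suppose now that $g$ has period one. Choose $X=cE_k/(c-1)+O(1)$ with $X-2\xi-E_k\in\Z$. Apart from the negligible
vacuum module, the number of states with $\Delta\in X+I$ is
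\[
\sum_{j\ge0}p_2(j)\,\#\{\text{primaries with }\Delta\in X-j+I\},
\]
where $p_2(j)\le e^{2\pi\sqrt{j/3}}$ counts two-coloured partitions. Up to a power of $X$, the $j$th term is at most
\[
\exp\Big(2\pi\sqrt{j/3}+2\pi\sqrt{(c-1)(X-j)/3}\Big)\le\exp\Big(2\pi\sqrt{cX/3}-\kappa\,\frac{(j-X/c)^2}{X^{3/2}}\Big).
\]
The terms outside the range of (\ref{loc}) thus add up to $o(\rho_0(X))$. Inside that range the bracket in (\ref{loc})
equals $\int_I(1+g)dx+o(1)$ for every $j$, by periodicity. Taking $I=(-1,0]$ and using Theorem~\ref{t1} fixes the
normalization of the sum. So $(1+g)dx$ is a state profile.

Both sets of profiles are closed, by a diagonal argument. By Lemma~\ref{l3} they contain $\mathcal M$ and $\mathcal N$
respectively. The opposite inclusions are the result of~\cite{MZ,MP} quoted in Section~\ref{s:def} and
Theorem~\ref{t2}. This proves Theorem~\ref{t3}. \qed

\section{Optimal bounds for a window}

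Define $M(v)=1/(1+\cos\pi v)$ for $0\le v\le\frac12$, and $M(v)=1$ for $\frac12\le v\le1$.

\begin{corollary}
Count states or primaries with $\Delta\in(X,X+\Lambda]$, divide by the corresponding Cardy density, and let
$X\to\infty$. For states and integer $\Lambda$ the ratio tends to $\Lambda$. Otherwise the bounds are as follows, where
for states $\Lambda=j+v$ with $j\in\Z$ and $0<v<1$.
\begin{center}
\begin{tabular}{lcc}
 & $\liminf\ge$ & $\limsup\le$\\ \hline
states, any spectrum & $j$ & $j+1$\\
states, gap as in Theorem~\ref{t2} & $j+1-M(1-v)$ & $j+M(v)$\\
primaries, no extra currents & $c_-(\Lambda)$ & $c_+(\Lambda)$
\end{tabular}
\end{center}
The first line is attained by CFTs at every positive $c\in4\Z$. For every $c>1$, the spectrum of Theorem~\ref{t3}
attains the second and third lines for all $\Lambda$.
\end{corollary}

\begin{proof}
The integer case and the first line follow from Theorem~\ref{t1}. Tensor powers of the $SO(8)_1$ model, which has $c=4$,
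have integer dimensions and attain both bounds.

For the second line, let $\mu\in\mathcal N$ give mass $p$ to an arc of length $v\le\frac12$ centred at $x_0$. Then
\[
0=\int_{[0,1)}\cos2\pi(x-x_0)\,d\mu\ge p\cos\pi v-(1-p),
\]
so $p\le M(v)$. Equality holds for equal atoms at the two ends and a third atom opposite to $x_0$. For $v\ge\frac12$,
two opposite atoms give $p=1$. The complementary arc gives the lower bound. Since $M$ is continuous, the atoms may be
moved slightly away from the ends of the window. Theorems~\ref{t2} and~\ref{t3} now give the claim.

The bounds in the third line are those of~\cite{MP}; we show that they are attained. On rapidly decreasing continuous
functions define
\[
\Pi(f)=\inf\Big\{\int\phi\,dx:\ \phi\in\mathcal B,\ \phi\ge f\Big\}.
\]
This functional is sublinear and equals the integral on $\mathcal B$. Sums of translates of $K$ show that
$|\Pi(f)|\le C\sum_j\max_{[j,j+1]}|f|$. By the Hahn--Banach theorem, for any given $f$ there is a linear functional
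below $\Pi$ that equals $\Pi(f)$ at $f$. It is positive and obeys the same bound, so it is a measure $\mu\in\mathcal M$.
By Theorem~\ref{t3} it is a primary profile.

Take $f\le1_{(0,\Lambda)}$ equal to one on an interval of length $\theta\Lambda$, $\theta<1$. This gives
$\limsup\ge c_+(\theta\Lambda)\ge\theta c_+(\Lambda)$, where the last step is a dilation of the majorant. Let
$\theta\to1$.

Next take $1_{[0,\Lambda]}\le-f\le1_{(-\epsilon,\Lambda+\epsilon)}$. This gives $\liminf\le c_-(\Lambda+2\epsilon)$.
Minorants with non-negative integral are bounded in $L^1$, so they form a normal family of entire functions. As
$\epsilon\to0$, any limit of them is continuous and hence lies below $1_{(0,\Lambda)}$. Fatou's lemma gives
$c_-(\Lambda+2\epsilon)\to c_-(\Lambda)$.
\end{proof}

\noindent The scope of these results calls for several comments.
\begin{itemize}
\item They concern high energy at fixed $c$. The errors are not claimed to be uniform in the semiclassical limit
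$c\to\infty$.
\item Theorems~\ref{t1} and~\ref{t2} apply to actual theories. The spectrum of Theorem~\ref{t3} satisfies unitarity,
integrality and modular invariance on the torus, but we do not claim that it carries an operator product expansion.
\item Theorem~\ref{t2} needs some hypothesis, as the $SO(8)_1$ model shows. We do not know whether $(c-1)/32$ can be
replaced by zero, or whether the first line of the table is attained for $c\notin4\Z$.
\end{itemize}

\section{Conclusions}
\begin{itemize}
\item In every compact unitary CFT, the number of states in a unit cell of weights gives the BTZ entropy (\ref{ent}),
including the logarithmic and constant terms, with an error of optimal order.
\item With the twist gap of pure gravity, the possible local densities are exactly $\mathcal N$ for states and exactly
$\mathcal M$ for primaries.
\item The bounds of Mukhametzhanov and Pal can be improved for states. For primaries they are optimal at every width and
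every $c>1$.
\item Even in the absence of light matter, the torus partition function does not force the black hole spectrum to be
smooth on the AdS energy scale. A proof of such smoothness has to use further consistency conditions of the theory.
\end{itemize}

\end{document}
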